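\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathtt{a}}
\newcommand{\B}{\mathtt{b}}
\newcommand{\U}{\mathtt{u}}
\newcommand{\Leaf}{\mathbf{1}}
\newcommand{\Tl}{\mathfrak{l}}
\newcommand{\Tr}{\mathfrak{r}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\Tc}{\mathfrak{c}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Hil}{\mathcal{H}}

\title[Operads with one relation]
    {Hilbert series and rewriting in operads with one relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    When a nonsymmetric operad has a finite convergent presentation, its elements are
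    syntax trees avoiding finitely many patterns and its Hilbert series is algebraic. We
    show that this method of enumeration can fail already for a single relation. We
    construct a set-operad with two binary generators and one relation whose Hilbert series
    satisfies no algebraic differential equation, and we prove that it is undecidable
    whether the Hilbert series of such an operad is algebraic. With a third generator, which
    is unary, we obtain an operad with one relation and an undecidable word problem. We also
    prove that the termination of one rewrite rule on syntax trees is undecidable. Such a
    rule does not copy, erase, or permute its variables, so this answers in the negative
    Dauchet's question of 1991 on the termination of one linear rule. All these results come
    from one construction, in which the instructions of a counter machine are played by the
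    positions at which a single pattern can overlap itself.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
A family of combinatorial objects can often be counted by finding operations that build its
members and then understanding the relations between these operations.
Giraudo~\cite{Gir20} turned this idea into a method. One gives the family the structure of a
nonsymmetric set-operad, finds a presentation, orients it into a terminating and confluent
set of rewrite rules, and counts the syntax trees avoiding the left members of the rules.
When finitely many rules suffice, the last step is an algorithm and its result is an
algebraic series~\cite{KP15,Gir20}. The reach of the method therefore depends on the
orientation step. Nothing general can be expected when there are many relations, because
operads then inherit the pathologies of finitely presented
algebras~\cite{She80,Ani85,Pio17,CP21}. The natural test is the case of one relation, which
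is usually tame. Graded associative algebras with one relation have rational Hilbert
series~\cite{Bac78}, groups with one relation have a decidable word problem~\cite{Mag32}, and
operads with one monomial relation have algebraic Hilbert series~\cite{Row10,KP15}. We show
that for set-operads, on the contrary, one relation can carry any computation.
\smallbreak

Our main enumerative result (Theorem~\ref{thm:equation}) associates with any recursively
enumerable set $D \subseteq \N$ an operad with two binary generators and one relation, of
arity $N$, whose Hilbert series satisfies
\begin{equation*}
    \Hil = t + 2\Hil^2 - \Hil^N
    + \sum_{n \in D} \frac{\Hil^{\alpha_n + w_n}}{1 - \Hil^{w_n}},
\end{equation*}
where the $\alpha_n$ are bounded and $w_n \geq n$. For a suitable $D$, this series satisfies
no algebraic differential equation. The operad then has no finite convergent presentation,
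whatever generators are chosen. Moreover, no algorithm decides whether the Hilbert series of
an operad with one relation is algebraic (Theorem~\ref{thm:transcendence}). If we add a unary
generator, the same construction gives two more results.
\begin{itemize}
    \item The termination of one rewrite rule on syntax trees is undecidable, and more
    precisely $\Pi^0_2$-complete (Theorem~\ref{thm:termination}).
    \item There is an operad with one relation whose word problem is undecidable
    (Theorem~\ref{thm:word}).
\end{itemize}
\smallbreak

Let us compare this with earlier work. Operads with one relation were studied
in~\cite{CCG21}, where the search for finite convergent presentations of the comb associative
operads succeeded only in small cases, and in~\cite{CP21} for monomial relations. The
undecidability results for Hilbert series in~\cite{Pio17,CP21} use many relations. In term
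rewriting, Dauchet~\cite{Dau92} simulated Turing machines by one left-linear rule (see
also~\cite{MG95}), but this rule duplicates variables. He asked whether termination is
decidable for one rule which is linear on both sides. This is Problem~21 of~\cite{DJK91},
whose history is told in~\cite{Der05}, and we know of no earlier solution. Our rules are
linear in the strictest sense, since both members have the same variables, once each and in
the same order. For words, three rules suffice for undecidability~\cite{MS05}, while the case
of one rule is a classical problem~\cite{NB21} about which we prove nothing. We borrow several
known devices: reversible counter machines~\cite{Mor96}, the undoing of a
computation~\cite{Ben73}, counting with marked occurrences~\cite{GJ79}, and the Liouville
argument for differential equations~\cite{Kol59}. The new ingredient is a way to merge many
instructions into one rule while keeping control of its action on \emph{all} trees, including
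those which encode no computation.
\smallbreak

The text has four sections. Section~\ref{sec:prelim} sets the definitions about syntax trees
and counter machines. Section~\ref{sec:rule} builds the rule and describes its action on an
arbitrary tree. Hilbert series are computed in Section~\ref{sec:hilbert}, and
Section~\ref{sec:termination} deals with termination and with the word problem.
\medbreak

\subsubsection*{Notations and conventions}
We write $[n]$ for $\{1, \dots, n\}$ and, for $O \subseteq \Z$, we write $O - O$ for the set
of the differences of two elements of $O$. Operads are nonsymmetric operads in sets. A
recursively enumerable set is always given by a program enumerating it.

\section{Syntax trees and counter machines} \label{sec:prelim}
We first recall the vocabulary of syntax trees, following~\cite{Gir20}. We then describe
counter machines in the form that our rules will simulate.

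\subsection{Syntax trees and rewrite rules}

\subsubsection{Trees and occurrences}
An \emph{alphabet} is a set of letters, each having a positive arity. A \emph{syntax tree} is
a planar rooted tree in which each internal node with $k$ children is labeled by a letter of
arity $k$. From now on, \emph{node} means internal node. The \emph{arity} $|\Tt|$ of a tree is
its number of leaves, and $\Leaf$ is the tree without node. The tree $\Ts \circ_i \Tt$ is
obtained by grafting $\Tt$ on the $i$-th leaf of $\Ts$, and $\Ts \circ [\Tt_1, \dots, \Tt_k]$
by grafting a tree on each leaf of $\Ts$. We use two binary letters $\A$ and $\B$ and, in
Section~\ref{sec:termination}, a unary letter $\U$.

An \emph{occurrence} of $\Ts$ in $\Tt$ is a decomposition
$\Tt = \Tt_0 \circ_i (\Ts \circ [\Tt_1, \dots, \Tt_k])$. We identify it with the set of nodes
of $\Tt$ covered by $\Ts$. Two occurrences \emph{meet} if they have a common node. In this
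case, the root of one of them belongs to the other.

\subsubsection{Rules and operads}
A \emph{rewrite rule} $\Tl \to \Tr$ is a pair of trees of the same arity. A \emph{step}
replaces an occurrence of $\Tl$ by $\Tr$, and the rule is \emph{terminating} if there is no
infinite sequence of steps. By labeling the leaves of both members by $x_1, x_2, \dots$ from
left to right, one obtains a linear term rewriting rule with the same steps.

The equivalence relation $\equiv$ generated by the steps is a congruence of the free operad,
and the quotient $\Op(\Tl, \Tr)$ is the operad with the single relation $\Tl \equiv \Tr$. Its
\emph{word problem} asks whether two given trees are equivalent. When there is no unary
letter, its \emph{Hilbert series} is $\sum_n h_n t^n$, where $h_n$ is the number of classes of
arity $n$. Over any field, this is also the Hilbert series of the linear operad with the
relation $\Tl - \Tr$.

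\subsection{Counter machines}

\subsubsection{Instructions and machines}
There are four \emph{actions} on a nonnegative integer: increment it, decrement it, test it,
or leave it alone. A decrement requires a positive value. A test requires the value zero and
changes nothing. The \emph{inverse} of an action is obtained by exchanging increments and
decrements. Given a finite set of \emph{registers}, a \emph{file} assigns a nonnegative
integer to each register, and an \emph{instruction} assigns an action to each register. An
instruction is \emph{applicable} to a file if all its requirements are met.

A \emph{machine} is a finite directed graph whose underlying undirected graph is simple and
has no triangle. Its vertices are \emph{states}. Its edges are \emph{transitions}, and each
carries an instruction on a fixed set of registers called \emph{counters}. A
\emph{configuration} is a state together with a file of counters, and a \emph{run} is a
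sequence of configurations obtained by following applicable transitions.

Each transition $i$ gives two \emph{moves} $i^{+1}$ and $i^{-1}$, of \emph{signs} $+1$ and
$-1$. The first is $i$, and the second follows the edge backwards with the inverse actions.
Two moves are \emph{exclusive} if one of them tests a counter that the other decrements. A
machine is \emph{reversible} if any two distinct moves of the same sign leaving the same state
are exclusive. It is then deterministic in both directions.

The usual counter machines, whose elementary steps are increments, decrements, zero tests,
and positivity tests, fit this definition. Replace each step by a path of four transitions. A
zero test is made on the first and on the last transition. A positivity test becomes a
decrement on the first transition and an increment on the last one. Any other action is made
on the first transition. This preserves the existence of infinite runs, and it turns the
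deterministic reversible machines of~\cite{Mor96} into reversible machines.

\begin{Lemma} \label{lem:machines}
    Given a recursively enumerable set $D \subseteq \N$, one can compute the following.
    \begin{enumerate}
        \item[(i)] A reversible machine $M_D$ with a state $s$ entered by no transition and
        a state $h$ left by no transition. Its runs from $s$ to $h$ are indexed by the
        elements $n$ of $D$. The run $\rho_n$ starts with the counters $(n, 0, \dots, 0)$ and
        tests every counter at least once.
        \item[(ii)] A machine $M'_D$ which has an infinite run, from some configuration, if
        and only if $D \ne \N$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    By~\cite{Min67}, there is a deterministic counter machine which, started with $n$ in a
    counter $c_1$ and zero elsewhere, reaches its final state if $n \in D$ and runs forever
    otherwise. Call it the recognizer.

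    (i) By~\cite{Mor96}, the recognizer can be made reversible at the cost of two more
    counters, initially zero, with no step entering the initial state or leaving the final
    state. Add a new input counter $c_0$ and the following preamble. First test all counters
    other than $c_0$. Then transfer $c_0$ into $c_1$ by a loop. The head of this loop is
    entered by a zero test of $c_1$ from outside and by a positivity test of $c_1$ from
    inside. It is left by a positivity test of $c_0$ to continue and by a zero test of $c_0$
    to finish. The resulting machine is reversible and has the stated properties.

    (ii) We use a standard restarting device (compare~\cite{BBKPT01}). The machine keeps two
    parameters $n$ and $k$. From a restart state, it empties its working counters, copies $n$
    and $k$ into two of them, and simulates the recognizer on $n$, decrementing the copy of
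    $k$ at each step. It stops if the recognizer accepts. When the copy of $k$ is exhausted,
    it increments $k$ and returns to the restart state. Each phase is finite from any
    configuration. Hence an infinite run visits the restart state infinitely often, with $n$
    fixed and $k$ increasing. This is possible exactly when $n \notin D$.
\end{proof}

\subsubsection{Tokens}
We now regard the states as registers too, and call their contents \emph{tokens}. A transition
from $q$ to $q'$ becomes the instruction which decrements $q$, increments $q'$, tests all the
other states, and acts on the counters as before. A configuration is a file with one token.
Arbitrary trees will contain files with several tokens, and the next lemma shows that these
only rescale the machine.

\begin{Lemma} \label{lem:tokens}
    \begin{enumerate}
        \item[(i)] If two moves of distinct transitions are applicable to the same file, then
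        they leave the same state $q$, all the tokens are on $q$, and these moves are not
        exclusive.
        \item[(ii)] Apply to a file with $K$ tokens a sequence of moves in which no move is
        followed by its inverse, and cut it into maximal blocks of equal moves. Each block
        lying between two others has length $K$. After dividing the counters by $K$ and
        rounding down, such a block is one move of the machine. It preserves the residues of
        the counters modulo $K$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    (i) Each move needs a token on the state it leaves, and tests the states which are not
    ends of its transition. So each of the two moves leaves a common end of the two
    transitions. The graph is simple, so there is only one common end $q$, and every other
    state is tested by one of the two moves. Exclusive moves are never both applicable.

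    (ii) Between two blocks, the next move and the inverse of the previous move are both
    applicable. By~(i), all the tokens are on the state reached by the previous move. A block
    between two others therefore carries all the $K$ tokens along its edge. It adds $K$ to a
    counter, subtracts $K$ from it, requires it to be zero, or leaves it alone.
\end{proof}

\section{Many instructions in one rule} \label{sec:rule}
In this section we build one rewrite rule from a finite set of instructions. The rule acts on
a row of files, and the position at which it is applied determines which instruction reaches a
distinguished file.

\subsection{Rules from tables}

\subsubsection{Offsets}
Fix a finite set $R$ of registers and a finite set of instructions on $R$. Number the
instructions, give the instruction $i$ the \emph{offset} $o_i := 4^i$, and let $O$ be the set
of offsets. By the uniqueness of expansions in base $4$,
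\begin{equation} \label{equ:generic}
    \text{two sums of at most three offsets are equal only if they have the same terms.}
\end{equation}
In particular, a nonzero difference $o_i - o_j$ determines the pair $(i, j)$.

\begin{Lemma} \label{lem:cliques}
    If $S \subseteq \Z$ satisfies $S - S \subseteq O - O$, then $S$ is contained in a
    translate of $O$ or in a translate of $-O$.
\end{Lemma}
\begin{proof}
    We may assume that $0 \in S$. Let $o_i - o_j$ and $o_k - o_l$ be nonzero elements of $S$.
    Their difference is some $o_p - o_q$, so that $o_i + o_l + o_q = o_j + o_k + o_p$.
    By~\eqref{equ:generic}, and since $i \ne j$ and $k \ne l$, we have $i = k$ or $j = l$.
    Suppose that two distinct elements have the same first index. Their second indices then
    differ, so every other nonzero element also has this first index, and
    $S \subseteq o_i - O$. Otherwise all the nonzero elements have the same second index, and
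    $S \subseteq O - o_j$.
\end{proof}

\subsubsection{The frame}
A \emph{table} $\tau$ assigns an action $\tau(c, x)$ to each register $c$ and each
\emph{address} $x \in \Z$, all but finitely many of these actions being trivial. Choose an
interval $J$ of $L > 2 \max O$ integers containing the addresses of the nontrivial actions.
The \emph{tracks} are the registers and the integers $d \in [L - 1] \setminus (O - O)$. A
\emph{column} is a left comb of nodes $\B$ whose leaves are indexed by the tracks. Set
$\beta := \A \circ [\B, \B]$.

The \emph{frame} is the following tree. Take a right comb of $L$ nodes $\A$, indexed by $J$
from the root downwards, and give each of them a column as left subtree. Then, on each integer
track $d$, graft $\B$ in the first column and $\beta$ in the column lying $d$ steps lower.
These grafts are the \emph{markers}. Two frames shifted by $d \in [L - 1]$ along the comb
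prescribe compatible labels if and only if $d \in O - O$.

\subsubsection{The rule}
The trees $\Tl$ and $\Tr$ are obtained from the frame by grafting, on the track $c \in R$ of
the column $x$, respectively the left and the right member of the entry for $\tau(c, x)$
below. We use one of two encodings.
\begin{equation}
    \begin{array}{c|c|c}
        \text{action} & \text{binary encoding} & \text{unary encoding} \\ \hline
        \text{increment} & \B \circ_2 \B \to \B \circ_1 \B & \Leaf \to \U \\
        \text{decrement} & \B \circ_1 \B \to \B \circ_2 \B & \U \to \Leaf \\
        \text{test} & \B \circ_1 \beta \to \B \circ_1 \beta & \beta \to \beta \\
        \text{none} & \Leaf \to \Leaf & \Leaf \to \Leaf
    \end{array}
\end{equation}
In both cases $|\Tl| = |\Tr|$, so that $\Tl \to \Tr$ is a rewrite rule.

\subsection{The action of the rule on an arbitrary tree}

\subsubsection{Clusters}
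A \emph{line} is a tree with a \emph{spine}, which is a chain of nodes $\A$ going from the
root through right children, and in which every other node $\A$ has two nodes $\B$ as
children. The frame is a line, and the right child of its root is labeled by $\A$. Therefore,
in any tree,
\begin{equation} \label{equ:spine}
    \begin{gathered}
        \text{if the root of an occurrence of the frame belongs to an occurrence of a line,}\\
        \text{then it lies on the spine of this line.}
    \end{gathered}
\end{equation}

So two occurrences of the frame which meet are shifted along a common branch by less than $L$,
and the markers force this shift to lie in $O - O$. Since $L > 2 \max O$, meeting is an
equivalence relation on the occurrences of the frame in a tree. Its classes are the
\em{clusters}\rm.

Number the columns of a cluster by consecutive integers. An occurrence of the frame has
\emph{position} $p$ if its column $x$ is the column $p + x$ of the cluster. By
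Lemma~\ref{lem:cliques}, the numbering can be chosen so that all the positions lie in $O$, or
so that they all lie in $-O$. The cluster is \emph{direct} if the first choice is possible,
and \emph{reflected} otherwise. We always use such a numbering. Reflected clusters cannot be
ruled out by markers, since $O$ and $-O$ have the same differences.

\subsubsection{Cells}
For $c \in R$, the \emph{cell} $(c, x)$ of a cluster is the subtree attached to the track $c$
of its column $x$. It is read as follows.

In the unary encoding, its \emph{value} is the number of consecutive nodes $\U$ at its top.
The cell is \emph{sealed} if these nodes are followed by an occurrence of $\beta$. Its
\emph{body} consists of these nodes, together with this occurrence when the cell is sealed.

In the binary encoding, suppose that the root of the cell is labeled by $\B$. Its \emph{value}
and its \emph{room} are the numbers of consecutive nodes $\B$ which follow the root on the
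leftmost and on the rightmost branch respectively. The cell is \emph{sealed} if the left chain
is followed by an occurrence of $\beta$. Its \emph{body} consists of the root, the two chains,
and this occurrence when the cell is sealed. A cell whose root is not labeled by $\B$ has
value $0$ and an empty body, and it admits no nontrivial action.

In both encodings, each entry of the rule performs its action on the value. There are two
further requirements: a test needs a sealed cell, and a binary increment needs a positive
room. An action preserves the property of being sealed, the sum of the value and the room, and
the sequence of the subtrees hanging from the body.

A \emph{valuation} of a cluster is a choice of values for its cells, all these other data
being fixed. The \emph{firing} of the position $p$ with the sign $+1$ applies $\tau(c, x)$ to
the cell $(c, p + x)$, for all $c$ and $x$. With the sign $-1$, it applies the inverse
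actions. The \emph{graph} of the cluster has the valuations as vertices, and one edge for each
possible firing of sign $+1$.

Finally, the \emph{extent} of a cluster is the union of its occurrences of the frame and of
the bodies of its cells. It is an occurrence of a line.

\begin{Proposition} \label{prop:clusters}
    In any tree, distinct clusters have disjoint extents. The steps of $\Tl \to \Tr$ are the
    firings of sign $+1$, and their inverses are the firings of sign $-1$. A firing preserves
    the clusters and changes only the valuation of its own cluster. In particular, the
    $\equiv$-class of a tree is in bijection with the product, over its clusters, of the
    connected components of their valuations.
\end{Proposition}
\begin{proof}
    If two extents meet, then the root of one belongs to the other. By~\eqref{equ:spine} it
    lies on its spine, so the two clusters coincide. Both $\Tl$ and $\Tr$ contain the frame,
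    and by construction they occur at a position exactly when this position can be fired with
    the sign $+1$ and $-1$ respectively.

    A firing replaces an extent by a line with the same spine, columns, and markers, and
    modifies only the bodies. Consider an occurrence of the frame which meets this line,
    before or after the firing. Either its root belongs to the line, or the root of the line,
    which is the root of a frame, belongs to it. By~\eqref{equ:spine}, the two spines then
    lie on the same branch, so this occurrence enters no cell. Hence no occurrence of the
    frame is created or destroyed.

    The other extents are not touched. They cannot grow either, since the subtrees hanging
    from the modified line are carried along intact, and the root of this line remains a node
    $\A$ with a right child $\A$. Finally, a cluster is identified throughout the class by the
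    interval of the leaves lying under its root. So distinct families of valuations give
    distinct trees.
\end{proof}

\subsection{The basic table}
The \emph{basic table} is defined by
\begin{equation}
    \tau(c, -o_j) := \text{the action of the instruction } j \text{ on } c,
\end{equation}
with no other nontrivial action. The values of the cells $(c, x)$, $c \in R$, form the
\emph{file at the address $x$}.

In a direct cluster, the position $o_i$ applies the instruction $j$ to the file at
$o_i - o_j$, for every $j$. In particular, it applies $i$ to the file at $0$, which we call
the \emph{main file}. For $i \ne j$, no other position reaches the file at $o_i - o_j$, and we
call this file \emph{private}. For instance, with the smaller offsets $0$, $1$, $3$ for three
instructions $i$, $j$, $k$, the three positions would act as follows.
\begin{equation}
    \begin{array}{c|ccccccc}
        \text{address} & -3 & -2 & -1 & 0 & 1 & 2 & 3 \\ \hline
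        \text{position } 0 & k & & j & i & & & \\
        \text{position } 1 & & k & & j & i & & \\
        \text{position } 3 & & & & k & & j & i
    \end{array}
\end{equation}

In a reflected cluster, the file at $-o_i - o_j$ is reached only by the position $-o_i$, which
applies $j$ to it, and by the position $-o_j$, which applies $i$ to it.

\section{Hilbert series of operads with one relation} \label{sec:hilbert}
We now use the binary encoding. We choose a machine for which every component of the graph of
every cluster is a path or a cycle, and we list the cycles. The classes can then be counted
exactly.

\subsection{Paths and cycles}

\subsubsection{A machine that turns back}
Let $D$ be recursively enumerable and let $M_D$ be the machine of Lemma~\ref{lem:machines}.
Add four counters $A$, $A'$, $B$, $B'$. Attach to $h$ a directed loop $\lambda_h$ of four
transitions, passing through three new states. Its first transition tests $A$ and decrements
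$A'$, its last transition tests $A'$ and increments $A$, and the two others leave the counters
alone. Attach to $s$ a similar loop $\lambda_s$, with $B$ and $B'$.

Take as instructions the transitions of this machine, acting on states and counters. Let
$\Tl \to \Tr$ be the rule given by the basic table and the binary encoding, and set
$\Op_D := \Op(\Tl, \Tr)$.

We divide the moves leaving each state into two \emph{ports}. At $s$ and at $h$, the first
port contains the moves of $M_D$ and the second contains the two moves of the loop. At any
other state, the first port contains the moves of sign $+1$ and the second those of sign $-1$.
By construction,
\begin{enumerate}
    \item[(P1)] two distinct moves of the same port are exclusive;
    \item[(P2)] at each state, all the moves of the first port have the same sign.
\end{enumerate}
The \emph{port at $q$} of a transition incident to $q$ is the port of its move leaving $q$.

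\begin{Lemma} \label{lem:degree}
    Every connected component of the graph of a cluster is a finite path or a cycle. Along a
    closed walk, each position is fired equally often with each sign.
\end{Lemma}
\begin{proof}
    The graph is finite, since the sum of the value and the room of each cell is fixed. We
    show that at most two firings are possible from any valuation. This is clear if only one
    position can be fired.

    Suppose that the positions of two distinct transitions $i$ and $j$ can both be fired.
    They apply moves of $i$ and $j$ to a common file. This is the main file in a direct
    cluster, and the file at $-o_i - o_j$ in a reflected one. By Lemma~\ref{lem:tokens}~(i)
    and (P1), the transitions $i$ and $j$ have a common end, at which they have different
    ports, and both moves leave this end. In particular, the sign of each of the two firings
    is determined. If three positions could be fired, then the three transitions would be
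    pairwise adjacent. Since there is no triangle, they would have a common end and three
    different ports at this end, which is impossible.

    For the second assertion, let $m_p$ be the sum of the signs of the firings of $p$ along a
    closed walk. Choose a register $c$ which is incremented by some instruction. Let
    $\Delta(X) \ne 0$ be the Laurent polynomial whose coefficient of $X^x$ is the change of
    value made by $\tau(c, x)$. Then $\Delta(X) \sum_p m_p X^p = 0$, so all the $m_p$ vanish.
\end{proof}

In particular, when one goes round a cycle, the firings form at least two maximal blocks of
equal firings.

\subsubsection{Reflected clusters}

\begin{Lemma} \label{lem:reflected}
    The graph of a reflected cluster has no cycle.
\end{Lemma}
\begin{proof}
    Suppose that there is a cycle, and let $i \ne j$ be two transitions whose positions are
    fired on it. We claim that they are adjacent. Otherwise, in the file at $-o_i - o_j$, the
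    total number of tokens on the two ends of $j$ would be constant. This number would be
    positive because a move of $j$ is applied to this file, and zero because a move of $i$ is
    applied to it. Since there is no triangle, all the transitions whose positions are fired
    therefore have a common end $q$.

    As in the previous proof, the transitions of two consecutive blocks have different ports
    at $q$. So there is a block, of transition $i$ and sign $\varepsilon$, such that the
    transitions $j$ and $k$ of the previous and of the next block both have the first port.
    At the start of this block, $-o_i$ can be fired with the sign $\varepsilon$, and $-o_j$
    can be fired. By Lemma~\ref{lem:tokens}~(i) for the file at $-o_i - o_j$, the move
    $j^{\varepsilon}$ leaves $q$. At the end of the block, $-o_i$ can be fired with the sign
    $-\varepsilon$, and $-o_k$ can be fired. In the same way, $k^{-\varepsilon}$ leaves $q$.
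    This contradicts (P2).
\end{proof}

\subsubsection{Direct clusters}
For $n \in D$, consider the sequence of moves
\begin{equation}
    \gamma_n := \rho_n \, \lambda_h \, \rho_n^{-1} \, \lambda_s \,
    \rho_n \, \lambda_h^{-1} \, \rho_n^{-1} \, \lambda_s^{-1}.
\end{equation}
It uses each transition equally often with each sign. It can be applied to the file $F_n$
which has one token on $s$, the values $(n, 0, \dots, 0)$ in the counters of $M_D$, and
$A = B = 0$, $A' = B' = 1$. For $K \geq 1$, let $\gamma_{n, K}$ be obtained by repeating each
move of $\gamma_n$ exactly $K$ times. In a direct cluster, \emph{performing} $\gamma_{n, K}$
means firing $o_i$ with the sign $\varepsilon$ for each successive move $i^\varepsilon$.

\begin{Lemma} \label{lem:direct}
    Let $C$ be a component of the graph of a direct cluster. The number of triples
    $(v, n, K)$ such that $v \in C$ and $\gamma_{n, K}$ can be performed from $v$ is one if
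    $C$ is a cycle, and zero otherwise.
\end{Lemma}
\begin{proof}
    Suppose that $\gamma_{n, K}$ can be performed from $v$. This gives a closed walk which
    never backtracks, so $C$ is a cycle and the walk visits all its vertices. Every register
    is tested by $\gamma_n$, so the main file at $v$ is $K F_n$. Along the walk, all the
    tokens are on $s$ at exactly four vertices, where $(A, B)$ takes the values $(0, 0)$,
    $(K, 0)$, $(K, K)$, and $(0, K)$. Hence $v$ is the only vertex of $C$ having all its
    tokens on $s$ and $A = B = 0$. Its main file determines $n$ and $K$. This proves that
    there is at most one triple, and none if $C$ is a path.

    Suppose now that $C$ is a cycle, and follow the main file round it. Let $K$ be its number
    of tokens. By Lemma~\ref{lem:tokens}, the blocks have length $K$ and describe a closed
    walk on the states. By (P1), this walk leaves each state through the port other than the
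    one by which it arrived. It therefore keeps the same sign until it reaches $s$ or $h$,
    where it passes from $M_D$ to the loop or from the loop to $M_D$. By
    Lemma~\ref{lem:degree}, its sign cannot be constant. So it consists, cyclically, of a
    forward passage from $s$ to $h$ in $M_D$, a turn round $\lambda_h$, a backward passage
    from $h$ to $s$, a turn round $\lambda_s$, and so on.

    After division by $K$, a forward passage is a run $\rho_n$ with $n \in D$. This run tests
    every counter of $M_D$, so their residues modulo $K$ vanish. The loops do not change these
    counters, so by reversibility all the passages follow $\rho_n$ or $\rho_n^{-1}$. A turn
    round $\lambda_h$ must change $(A, A')$ from $(0, K)$ to $(K, 0)$ if its sign is $+1$, and
    from $(K, 0)$ to $(0, K)$ otherwise. The turns round $\lambda_h$ thus alternate in sign,
    and so do those round $\lambda_s$. Starting at $s$ with $A = B = 0$, and going in the
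    direction of $M_D$, we read $\gamma_{n, K}$.
\end{proof}

\subsection{Counting the classes}

\subsubsection{Patterns for the cycles}
The possibility of performing $\gamma_{n, K}$ is expressed by a pattern. For each cell, let
$[-d^-, d^+]$ be the range of the changes of its value along $\gamma_{n, K}$. Every test of a
cell occurs when its change is $-d^-$. Indeed, a private cell which is tested is never changed,
and in the main file $\gamma_{n, K}$ is applicable to $K F_n$.

Let $\Tc_{n, K}$ be the following line. Take the union of the frames at the positions fired by
$\gamma_{n, K}$. In each cell on which $\gamma_{n, K}$ performs a nontrivial action, put a
node $\B$ with a left chain of $d^-$ and a right chain of $d^+$ nodes $\B$. If the cell is
tested, end the left chain with $\beta$.

By construction, $\gamma_{n, K}$ can be performed in a direct cluster if and only if
$\Tc_{n, K}$ occurs at the corresponding place. It can occur at no other place of this cluster,
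because a nonzero difference of offsets determines its two terms. It does not occur in a
reflected cluster, by Lemma~\ref{lem:reflected}.

The numbers $d^-$ and $d^+$ are proportional to $K$, and the rest of $\Tc_{n, K}$ does not
depend on $K$. Therefore
\begin{equation} \label{equ:arity}
    |\Tc_{n, K}| = \alpha_n + K w_n
\end{equation}
for positive integers $\alpha_n$ and $w_n$. The $\alpha_n$ are bounded, since there are
finitely many positions and cells. Moreover $w_n \geq n$, since the input counter goes from $n$
to $0$ along $\rho_n$.

\subsubsection{The equation}

\begin{Theorem} \label{thm:equation}
    For any recursively enumerable set $D$, the operad $\Op_D$ has two binary generators and
    one relation, which is computable from $D$. If $N$ is the arity of this relation, then the
    Hilbert series $\Hil$ of $\Op_D$ satisfies
    \begin{equation} \label{equ:main}
        \Hil = t + 2\Hil^2 - \Hil^N + \Theta(\Hil),
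        \qquad
        \Theta(t) := \sum_{n \in D} \frac{t^{\alpha_n + w_n}}{1 - t^{w_n}},
    \end{equation}
    where the $\alpha_n$ are bounded positive integers and $w_n \geq \max(n, 1)$.
\end{Theorem}
\begin{proof}
    For a valuation $v$ of a cluster, let $e(v)$ be the number of occurrences of $\Tl$ in this
    cluster, and let $c(v)$ be the number of occurrences of the patterns $\Tc_{n, K}$. The sum
    of $e(v)$ over a component $C$ is its number of edges. By Lemmas~\ref{lem:degree},
    \ref{lem:reflected}, and~\ref{lem:direct},
    \begin{equation} \label{equ:euler}
        \sum_{v \in C} \bigl(1 - e(v) + c(v)\bigr) = 1,
    \end{equation}
    whether $C$ is a path or a cycle.

    A \emph{marking} of a tree is a set of pairwise disjoint occurrences of $\Tl$ and of the
    patterns $\Tc_{n, K}$. Its \emph{weight} is $(-1)^m$, where $m$ is the number of marked
    occurrences of $\Tl$. Each occurrence of one of these patterns lies in the extent of one
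    cluster. Two occurrences in the same cluster meet, since each contains a frame. Two
    occurrences in distinct clusters are disjoint by Proposition~\ref{prop:clusters}. So a
    marking is the choice of at most one occurrence in each cluster.

    By Proposition~\ref{prop:clusters} again, the total weight of the marked trees of one
    $\equiv$-class is the product of the sums~\eqref{equ:euler} over its clusters, which is
    $1$. Hence $\Hil$ is the weighted generating series of all marked trees.

    By contracting each marked occurrence into one node, marked trees become arbitrary syntax
    trees on a larger alphabet. This alphabet consists of $\A$, $\B$, one letter of arity $N$
    and weight $-1$, and one letter of arity $|\Tc_{n, K}|$ for each $n \in D$ and $K \geq 1$.
    By~\eqref{equ:arity}, it has finitely many letters of each arity. Decomposing these trees
    at their roots and summing over $K$ gives~\eqref{equ:main}.
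\end{proof}

\subsection{Transcendence and undecidability}
A series is \emph{differentially algebraic} if it satisfies a nontrivial polynomial equation in
$t$, itself, and its derivatives. Algebraic and D-finite series are differentially algebraic,
and this class is closed under sums and compositional inverses. A \emph{finite convergent
presentation} of an operad consists of a finite generating alphabet and a finite, terminating,
and confluent set of rules which generates its congruence.

\begin{Theorem} \label{thm:transcendence}
    \begin{enumerate}
        \item[(i)] There is an operad with two binary generators and one relation whose
        Hilbert series is not differentially algebraic. It has no finite convergent
        presentation, on any alphabet.
        \item[(ii)] Given an operad with two binary generators and one relation, it is
        undecidable whether its Hilbert series is algebraic, whether it is D-finite, and
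        whether it is differentially algebraic. It is also undecidable whether it is the
        generating series of the trees avoiding one given pattern.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    (i) Take $D_0 := \{2^{2^k} : k \in \N\}$ and consider $\Op_{D_0}$. By~\eqref{equ:main},
    the compositional inverse of $\Hil$ is $t - 2t^2 + t^N - \Theta(t)$. So it is enough to
    show that $\Theta$ is not differentially algebraic. We follow the Liouville argument
    of~\cite{Kol59}.

    List the $w_n$ in nondecreasing order as $u_1, u_2, \dots$ and set
    $S_j := u_1 + \dots + u_j$. Since $w_n \geq n$, we have $u_j \geq 2^{2^{j - 1}}$. Let
    $\Theta_j$ be the sum of the first $j$ corresponding terms of $\Theta$. This is a rational
    series whose numerator and denominator have degrees $O(S_j)$. The series
    $\epsilon_j := \Theta - \Theta_j$ is nonzero, and its valuation $v_j$ is at least
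    $u_{j + 1}$.

    Suppose that $P[\Theta] := P(t, \Theta, \Theta', \dots, \Theta^{(k)}) = 0$, where $P$ is a
    nonzero polynomial of minimal total degree in its last $k + 1$ variables
    $y_0, \dots, y_k$. By minimality, the linear differential operator
    \begin{equation}
        \Lambda := \sum_{0 \leq i \leq k}
        \frac{\partial P}{\partial y_i}[\Theta] \, \frac{d^i}{dt^i}
    \end{equation}
    is nonzero. Its indicial polynomial has finitely many roots, so there is an integer $\mu$
    such that $\Lambda \epsilon$ has valuation $v + \mu$ whenever the valuation $v$ of
    $\epsilon$ is large enough. By Taylor's formula,
    \begin{equation}
        P[\Theta_j] = -\Lambda \epsilon_j + O\bigl(t^{2(v_j - k)}\bigr).
    \end{equation}
    For large $j$, the series $P[\Theta_j]$ is therefore nonzero and has valuation
    $v_j + \mu$. But it is a rational series whose numerator has degree $O(S_j)$. Hence
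    $u_{j + 1} = O(S_j)$, and $S_j$ grows at most exponentially. This contradicts
    $u_j \geq 2^{2^{j - 1}}$.

    Suppose that $\Op_{D_0}$ has a finite convergent presentation. Its elements are then in
    bijection with the trees avoiding the left members of the rules~\cite{Gir20}. These trees
    contain no unary letter, since the unit is the only element of arity one. The trees on a
    finite alphabet which avoid finitely many patterns have an algebraic generating
    series~\cite[Theorem~2.3.1]{KP15}. This contradicts what we just proved.

    (ii) Given a Turing machine, let $D$ be $D_0$ if it halts, and empty otherwise. A program
    enumerating $D$ can be computed from the machine. If it halts, the proof of~(i) shows that
    the Hilbert series of $\Op_D$ is not differentially algebraic. If it does not halt, then
    $\Hil = t + 2\Hil^2 - \Hil^N$, so that $\Hil$ is algebraic.

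    Finally, take a pattern of arity $N$ whose root is labeled by $\A$ and whose other nodes
    are labeled by $\B$. Two distinct occurrences of it never meet. By inclusion-exclusion, the
    series of the trees avoiding it satisfies this last equation. So it is equal to $\Hil$ if
    and only if the machine does not halt.
\end{proof}

\section{Termination and the word problem} \label{sec:termination}
This last section uses the unary encoding, in which values can grow without bound. One obstacle
to long computations remains: each firing of a position drains some of its private cells. We
remove it by letting the positions refill each other.

\subsection{Refilling the private cells}

\subsubsection{The enlarged table}
Let $M$ be a machine. Add three registers $g_1$, $g_2$, $g_3$, and let each transition increment
all three. Add also three \emph{supply} instructions $\sigma_1$, $\sigma_2$, $\sigma_3$, where
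$\sigma_k$ decrements $g_k$ and does nothing else. Now every instruction decrements some
register, and the supply instructions test nothing.

Start with the basic table of all these instructions, and add the \emph{extra entries}
\begin{equation} \label{equ:extra}
    \tau(c, \, o_i - o_j - o_\sigma) := \text{increment}
\end{equation}
for all registers $c$ and all pairwise distinct instructions $i$, $j$, $\sigma$ such that $j$
decrements $c$ and $\sigma$ is a supply instruction. By~\eqref{equ:generic}, these addresses
differ from those of the basic table. Let $\Tl_M \to \Tr_M$ be the rule given by this table and
the unary encoding. We keep the name \emph{private} for the cells $(c, o_i - o_j)$, $i \ne j$,
of a direct cluster.

\begin{Lemma} \label{lem:extra}
    \begin{enumerate}
        \item[(i)] In a direct cluster, the extra entries act neither on the main file nor on
        any private cell which is subject to a test.
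        \item[(ii)] In a reflected cluster, the file at $-2 o_m$ is reached only by the
        position $-o_m$, which applies the instruction $m$ to it.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    We use~\eqref{equ:generic} and the fact that $i$, $j$, $\sigma$ are distinct.

    (i) From the position $o_l$, the entry~\eqref{equ:extra} reaches the address
    $o_l + o_i - o_j - o_\sigma$. This is not $0$. If it is $o_p - o_q$, then
    $o_l + o_i + o_q = o_j + o_\sigma + o_p$, so that $p = i$ and $q \in \{j, \sigma\}$. The
    basic table applies the instruction $q$ at this address, and neither $j$ nor $\sigma$
    tests $c$.

    (ii) The assertion holds for the basic table. From the position $-o_l$, the
    entry~\eqref{equ:extra} reaches $-2 o_m$ only if $o_i + 2 o_m = o_l + o_j + o_\sigma$.
    This forces $l = i$ and $j = \sigma = m$, which is excluded.
\end{proof}

\subsubsection{Trees for configurations}
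For a configuration $\kappa$ of $M$, let $\Tt(\kappa)$ be the following line. Take the union of
the frames at all the positions of $O$, and fill each cell with a chain of nodes $\U$ followed
by $\beta$, with the following values. The main file is $\kappa$, with $g_1 = g_2 = g_3 = 0$. A
private cell $(c, o_i - o_j)$ has the value $1$ if $j$ decrements $c$. All the other cells have
the value $0$. This tree has only one cluster, and by Lemma~\ref{lem:cliques} its positions are
exactly the elements of $O$.

\begin{Lemma} \label{lem:simulation}
    Let $i_1, i_2, \dots$ be the transitions of a finite or infinite run of $M$ from $\kappa$.
    Starting from $\Tt(\kappa)$, one can fire with the sign $+1$ the positions of
    \begin{equation}
        i_1, \sigma_1, \sigma_2, \sigma_3, \ i_2, \sigma_1, \sigma_2, \sigma_3, \ \dots
    \end{equation}
    in this order.
\end{Lemma}
\begin{proof}
    All the cells are sealed. By Lemma~\ref{lem:extra}~(i), the main file follows these
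    instructions, which are applicable to it, and the private cells subject to a test keep the
    value $0$. It remains to consider a private cell $(c, o_i - o_j)$ such that $j$ decrements
    $c$. Only the position $o_i$ decrements it, and its initial value allows the first firing
    of $o_i$. Between two firings of $o_i$, at least two supply instructions different from
    $i$ are used. One of them, say $\sigma$, is also different from $j$.
    By~\eqref{equ:extra}, the firing of $o_\sigma$ increments this cell.
\end{proof}

\subsection{Two undecidable problems}

\subsubsection{Termination}

\begin{Theorem} \label{thm:termination}
    For any machine $M$, the rule $\Tl_M \to \Tr_M$ is terminating if and only if $M$ has no
    infinite run. Consequently, the termination of one rewrite rule on the syntax trees over
    $\{\A, \B, \U\}$ is $\Pi^0_2$-complete. In particular, the termination of one linear term
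    rewriting rule is undecidable.
\end{Theorem}
\begin{proof}
    By Lemma~\ref{lem:simulation}, an infinite run gives an infinite sequence of steps.

    Conversely, consider an infinite sequence of steps starting from an arbitrary tree. By
    Proposition~\ref{prop:clusters}, infinitely many of them are firings in the same cluster.
    This cluster is not reflected. Indeed, by Lemma~\ref{lem:extra}~(ii), each position of a
    reflected cluster decrements a cell which is never incremented.

    So the cluster is direct, and by Lemma~\ref{lem:extra}~(i) an infinite sequence of
    instructions is applied to its main file. Infinitely many of them are transitions, since
    otherwise the registers $g_k$ would be exhausted. Forget the supply instructions and the
    registers $g_k$. No transition can be repeated forever, since it empties its source. By
    Lemma~\ref{lem:tokens}~(ii), the blocks after the first one give an infinite run of $M$.

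    With the machine $M'_D$ of Lemma~\ref{lem:machines}, the rule is terminating if and only
    if $D = \N$, and this condition is $\Pi^0_2$-complete. Termination belongs to $\Pi^0_2$
    because, by K\H{o}nig's lemma, it says that for each tree the lengths of the sequences of
    steps starting from it are bounded.
\end{proof}

\subsubsection{The word problem}
The private cells keep a trace of the computation, so the tree reached at the end of a run
cannot be predicted. We get round this by undoing the computation, in the manner
of~\cite{Ben73}.

\begin{Theorem} \label{thm:word}
    There is an operad with two binary generators, one unary generator, and one relation whose
    word problem is undecidable.
\end{Theorem}
\begin{proof}
    Let $D$ be recursively enumerable and not recursive. Let $M$ be obtained from $M_D$ by
    attaching to $h$ a directed loop $\lambda$ of four transitions through three new states.
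    Its first transition increments a new counter $f$, and the loop does nothing else to the
    counters. We consider the operad $\Op(\Tl_M, \Tr_M)$.

    Let $\Delta$ be the total change of the values of the cells produced by firing once each
    position of $\lambda$. On the main file, $\Delta$ is positive on $f$ and on the $g_k$, and
    zero elsewhere. By Lemma~\ref{lem:extra}~(i), it vanishes on all the cells subject to a
    test. It can be negative only on the private cells decremented by the positions of
    $\lambda$, and there it is at least $-1$.

    For $n \in \N$, let $\Tt_n := \Tt(\kappa_n)$, where $\kappa_n$ has the state $s$ and the
    counters $(n, 0, \dots, 0)$. Let $\Tt'_n$ be obtained by adding $\Delta$ to the values of
    $\Tt_n$, which remain nonnegative. Both trees are computable from $n$. We claim that
    $\Tt_n \equiv \Tt'_n$ if and only if $n \in D$.

    Let $n \in D$, and let $\delta$ be the sequence of firings given by
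    Lemma~\ref{lem:simulation} for the run $\rho_n$. Starting from $\Tt_n$, one can perform
    $\delta$ and then fire the four positions of $\lambda$, which have not been fired before.
    One can also perform $\delta$ from $\Tt'_n$, because $\Delta$ vanishes on the cells tested
    by $\delta$ and is nonnegative on those which $\delta$ decrements. Both sequences lead to
    the same values, so $\Tt_n \equiv \Tt'_n$.

    Conversely, suppose that a sequence of firings of both signs leads from $\Tt_n$ to
    $\Tt'_n$. The main file has one token throughout, and its counter $f$ changes. So some
    position of $\lambda$ is fired. The first time this happens, the token is on $h$. Hence
    $\kappa_n$ is connected by moves of $M_D$ to a configuration of state $h$. Since $M_D$ is
    deterministic and has no transition leaving $h$, the property of having a run to $h$ is
    preserved by the moves of both signs. Therefore $n \in D$.
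\end{proof}

\subsubsection{Remaining cases}
A unary letter is necessary in Theorem~\ref{thm:word}, since otherwise there are finitely many
trees of each arity. In the other direction, our construction needs binary letters: the leaves of
the frame are what allows the rule to pass over a cell without reading it. This is why it says
nothing about monoids with one relation. Finally, the markers need two distinct labels. We do not
know whether Theorem~\ref{thm:transcendence} holds with a single binary generator, and the
Hilbert series of the comb associative operads of~\cite{CCG21} are not determined here.

\end{document}
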